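\documentclass[runningheads,12pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[in]{fullpage}
\newcommand{\clamp}{\operatorname{clamp}}

\begin{document}

\title{Range Queries on Uncertain Data, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Li and Wang gave data structures for top-$1$, top-$k$, and threshold range queries on $n$ uncertain points on a line, with uniform or histogram distributions and with bounded or unbounded query intervals. We give a short proof of all their bounds. Three of the four cases are solved with one binary tree of upper envelopes, and in each case a single structure serves all three types of queries. Some bounds improve as well. For uniform distributions, and for histograms with unbounded intervals, we obtain $O(n\log n)$ preprocessing time, $O(n)$ space, and $O(\log n+k)$ query time for every $k$.
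\end{abstract}

\section{Introduction}

When a database holds imprecise measurements, an item lies in a query range only with some probability, and a range query should return the likely items. We study the one-dimensional version of this problem.

Let $P$ be a set of $n\ge 2$ \emph{uncertain points}. In the \emph{histogram case}, the density of each $p\in P$ is piecewise constant with at most $c=O(1)$ pieces, so its cumulative distribution function (cdf) $F_p$ is continuous and piecewise linear. In the \emph{uniform case}, $p$ is uniformly distributed on an interval $[a_p,b_p]$ of length $w_p>0$. A query specifies an interval $I=[x,y]$, called \emph{unbounded} if one of its ends is infinite and \emph{bounded} otherwise. The points are ranked by $\Pr[p\in I]=F_p(y)-F_p(x)$.

\begin{description}
\item[Top-1 query:] Report a point of maximum probability.
\item[Top-$k$ query:] For a given $k\le n$, report $k$ most probable points.
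\item[Threshold query:] For a given $\tau$, report every point of probability at least $\tau$.
\end{description}

Ties are broken arbitrarily, and the output need not be sorted. We write $m$ for the output size of a query, and we work in the real RAM model.

\subsection{Previous Work}

Threshold queries go back to Cheng \emph{et al.}~\cite{CXPSV}. Agarwal \emph{et al.}~\cite{ACTY} answered them for histograms with near-linear space and polylogarithmic search time. Li and Wang~\cite{LW} treated all three types of queries in all four cases. Their main result is the collection of bounds in the left half of Table~\ref{tab}, where the threshold bound in the last row is from~\cite{ACTY}.

Their proof proceeds by case and by query type. It uses convex layers for half-plane reporting, fractional cascading, selection in matrices with sorted columns, persistent trees, segment dragging, hive graphs, envelopes of segments, two structures from~\cite{ACTY}, and the highest-planes structure of Afshani and Chan~\cite{AC}. It also develops two procedures for selecting from several structures at once. De Berg and Staals~\cite{dBS} later gave a general procedure of this kind, based on heap selection. Heap selection had been applied to range reporting by Brodal \emph{et al.}~\cite{BFGL}, and combined with persistence by Eppstein~\cite{Epp}.

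\subsection{Our Results}

We prove the right half of Table~\ref{tab}, which implies every bound in the left half.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllllll}
\toprule
&\multicolumn{3}{c}{Li and Wang~\cite{LW}}&\multicolumn{3}{c}{This paper}\\
\cmidrule(r){2-4}\cmidrule(l){5-7}
Case & Build & Space & Query & Build & Space & Query\\
\midrule
Uniform, unbounded & $n\log n$ & $n$ & $\log n+m$ & $n\log n$ & $n$ & $\log n+m$\\
Uniform, bounded & $n\log^2 n$ (a) & $n\log n$ (a) & $\log n+m$ (b) & $n\log n$ & $n$ & $\log n+m$\\
Histogram, unbounded & $n\log n$ & $n$ & $\log n+m$ (b) & $n\log n$ & $n$ & $\log n+m$\\
Histogram, bounded & $n\log^3 n$ (c) & $n\log^2 n$ & $\log^3 n+m$ & $n\log^3 n$ & $n\log^2 n$ & $\log^3 n+m$\\
\bottomrule
\end{tabular}
\medskip
\caption{Asymptotic bounds for all three query types. (a) For top-1 queries, $O(n\log n)$ time and $O(n)$ space. (b) For top-$k$ queries, $O(\log n+k\log k)$ unless $k=\Omega(\log n\log\log n)$. (c) Expected time, except for top-1 queries.}
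\label{tab}
\end{table}

The idea for the first three rows is to keep the candidates in a heap-ordered forest with few roots. As the query moves along the line, the sorted order of the candidates may change quadratically often. We show that a suitable forest changes only $O(n)$ times. Its whole history therefore fits in linear space, and a query is a heap selection in one version.

Beyond textbook material, these three rows use only heap selection and persistence. The last row uses only the highest-planes structure, in the same role as in~\cite{LW}. No result of \cite{LW} or \cite{ACTY} is assumed.

Several ingredients are borrowed.
\begin{itemize}
\item Our tree is a priority search tree~\cite{McC} with an envelope in each node. Similar trees were used by Chazelle and Edelsbrunner~\cite{CE} and by Rufai and Richards~\cite{RR}. Walking outward along an envelope is from~\cite{CGL}, and the gaps of Section~\ref{sec:ub} are in the spirit of filtering search~\cite{Cha}.
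\item The three classes of points in Section~\ref{sec:ub} are those of~\cite{LW}. The one-sided pieces and small slabs of Section~\ref{sec:hu} are known devices, for which the closest precedent is~\cite{ACTY}.
\item Section~\ref{sec:hb} keeps the outline of~\cite{LW}, namely canonical sets of planes~\cite{ACTY} and requests of doubling size. There we simplify only the stopping rule and the analysis.
\end{itemize}

Section~\ref{sec:pre} introduces the tools and the tree. Sections~\ref{sec:u} and~\ref{sec:h} deal with uniform and histogram distributions, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

A rooted forest is \emph{heap-ordered} if the key of each node is at least the keys of its children. Its \emph{degree} is the largest number of children of a node. A request for $k$ items from a smaller set returns the whole set. We use three published results.

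\begin{description}
\item[Heap selection~\cite{Fre,KKZZ}.]
Consider a heap-ordered forest of constant degree in which the children of a node already reached, and their keys, can be found in $O(1)$ time. Given its $r$ roots, $k$ nodes with the largest keys can be found in $O(r+k)$ time. (This follows from the case of one tree by joining the roots with $r-1$ dummy nodes of key $+\infty$.)

\item[Persistence~\cite{DSST}.]
Consider a linked structure whose nodes have $O(1)$ fields and, at all times, $O(1)$ incoming pointers. Suppose it is built and modified by $N$ node creations and field changes. With $O(N)$ additional time and space, all its versions can be stored so that each can be read, starting from its entry pointer, in $O(1)$ worst-case time per step.

\item[Highest planes~\cite{AC,CT}.]
A set of $s$ non-vertical planes in $\mathbb{R}^3$ can be preprocessed in $O(s\log s)$ time and stored in $O(s)$ space so that, for any vertical line and any $k$, the $k$ highest planes on that line can be found in $O(\log s+k)$ time. The preprocessing is randomized in~\cite{AC} and was made deterministic in~\cite{CT}.
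\end{description}

By the usual doubling argument, only top-$k$ queries need attention.

\begin{lemma}\label{lem:types}
A structure that answers top-$k$ queries in $O(Q+k)$ time, for a known integer $Q\ge1$, answers all three types of queries in $O(Q+m)$ time.
\end{lemma}
\begin{proof}
For a top-1 query take $k=1$. For a threshold query try $k=Q,2Q,4Q,\dots$ until the answer is all of $P$ or contains a point of probability below $\tau$, and then discard such points. The last $k$ is at most $\max(Q,2m)$, and the costs form a geometric series.\qed
\end{proof}

\noindent\textbf{Envelopes.}
A \emph{step} is a function of $y$ that is a positive constant for $y<b$ and is $0$ for $y\ge b$, for some $b$. Let $S$ be a nonempty set of lines, or of steps. List the members that form its upper envelope from left to right as $e_1,\dots,e_h$, so that $e_i$ is highest in $S$ on $[z_i,z_{i+1})$, where $-\infty=z_1<\dots<z_{h+1}=+\infty$. For lines, the slopes increase along the list, and $e_i$ crosses $e_{i+1}$ at $z_{i+1}$. For steps, the heights decrease, each $e_i$ with $i<h$ drops to zero at $z_{i+1}$, and the final zero part of the envelope is assigned to $e_h$.

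In both cases $e_i\ge e_{i+1}$ before $z_{i+1}$, and $e_i\le e_{i+1}$ from $z_{i+1}$ on. Hence
\begin{equation}\label{eq:uni}
e_1(y)\le\dots\le e_j(y)\ge e_{j+1}(y)\ge\dots\ge e_h(y)\qquad\text{for } y\in[z_j,z_{j+1}).
\end{equation}

\noindent\textbf{The envelope tree.}
Let $g_1,\dots,g_s$ be a sequence of lines, or of steps. Each node $v$ of the tree receives a nonempty set $S_v$ of these functions, and the root receives all of them. The node keeps the envelope list $E_v=(e_1,\dots,e_h)$ of $S_v$ in an array. It splits the remaining functions \emph{by their index in the sequence} into an earlier and a later half, and passes each nonempty half to a child.

Each function is kept exactly once, so the tree has size $O(s)$. Its depth is $O(\log s)$. After presorting by slope (or by $b$), each envelope is found by a linear scan, so the construction takes $O(s\log s)$ time.

Fix $t\in\{0,\dots,s\}$ and $y\in\mathbb{R}$, and call $g_1,\dots,g_t$ \emph{alive}. A node $v$ is \emph{full} if all of $S_v$ is alive, and \emph{partial} if some but not all of $S_v$ is alive. Let $j_v$ be the index $j$ in $E_v$ with $y\in[z_j,z_{j+1})$, and call $e_{j_v}$ the \emph{top} of $v$. We define a forest $H(t,y)$ on the alive functions by applying two rules at each node $v$, with $j=j_v$.
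\begin{enumerate}
\item The alive members of $e_j,e_{j-1},\dots,e_1$ form a downward path in this order. So do the alive members of $e_{j+1},\dots,e_h$.
\item If $v$ is full, then $e_j$ is also the parent of $e_{j+1}$ and of the tops of the children of $v$, where these exist.
\end{enumerate}

\begin{lemma}\label{lem:forest}
The forest $H(t,y)$ is heap-ordered by the values at $y$. It has degree at most $4$ and $O(\log s)$ roots.
\end{lemma}
\begin{proof}
Rule~1 respects the order by~\eqref{eq:uni}. Rule~2 respects it because the top of $v$ is highest in $S_v$ at $y$. A function gets at most one child from Rule~1 and three from Rule~2.

The parent of a partial node is partial. Two siblings cannot both be partial, since all indices in one precede all indices in the other. So the partial nodes form a path from the root of the tree, and there are $O(\log s)$ of them. A root of $H(t,y)$ is the head of one of the two paths of a partial node, the top of a full child of a partial node, or the top of the root of the tree.\qed
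\end{proof}

\section{The Uniform Distribution}\label{sec:u}

Let $\clamp(u)=\max(0,\min(1,u))$. Then
\[
F_p(y)=\clamp\Bigl(\frac{y-a_p}{w_p}\Bigr),\qquad 1-F_p(x)=\clamp\Bigl(\frac{b_p-x}{w_p}\Bigr).
\]
Since $\clamp$ is nondecreasing, either quantity can be ranked by the line inside the parentheses.

\subsection{Queries with Unbounded Intervals}\label{sec:uu}

By symmetry let $I=(-\infty,y]$. Build the envelope tree on the lines $(y-a_p)/w_p$, taken in any order. Sweep $y$ from $-\infty$ to $+\infty$, keeping $j_v$ in a field of each node $v$. These fields change at most $\sum_v|E_v|=n$ times in total. So persistence stores all versions of the tree in $O(n)$ space, after $O(n\log n)$ time for sorting the breakpoints.

A query finds the version for $y$ by binary search. In that version, the children in $H(t,y)$ of any function kept at a full node are available in $O(1)$ time. Here $t=n$ and all nodes are full, so heap selection answers the query.

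\begin{theorem}\label{thm:uu}
For uniform distributions, top-$k$ queries with unbounded intervals take $O(\log n+k)$ time, using $O(n)$ space and $O(n\log n)$ preprocessing time.
\end{theorem}

\subsection{Queries with Bounded Intervals}\label{sec:ub}

We first extend the structure above from $t=n$ to every $t$.

\begin{lemma}\label{lem:prefix}
A sequence $g_1,\dots,g_n$ of lines, or of steps, can be preprocessed in $O(n\log n)$ time and stored in $O(n)$ space so that, given $t$, $y$, and $k$, the $k$ highest of $g_1,\dots,g_t$ at $y$ can be found in $O(\log n+k)$ time.
\end{lemma}
\begin{proof}
We apply heap selection to $H(t,y)$. Build the persistent tree of Section~\ref{sec:uu}, and store at each node $v$ the least and greatest index in $S_v$. Walking down the partial nodes in the version for $y$, we find in $O(\log n)$ time the roots of $H(t,y)$ that lie in full nodes. Their descendants are accessible as before. It remains to give access to the two paths of each partial node.

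For each $v$, keep the alive members of $E_v$ in a doubly linked list between sentinels $e_0$ and $e_{h+1}$, and put $z_0=-\infty$. Consecutive entries $e_i,e_{i'}$ of this list define the \emph{gap} $[z_i,z_{i'})$. The gaps of $v$ partition the line, and the gap containing $y$ is the one with $i\le j_v<i'$. Thus the two paths of $v$ are obtained by reading the list leftward from $e_i$ and rightward from $e_{i'}$, up to the sentinels.

Store the nonempty gaps of all partial nodes in one interval tree, each with pointers to its two list entries. The skeleton of this tree is a fixed balanced search tree on all the breakpoints, including $-\infty$. A gap is stored at the highest node whose key it contains, in two doubly linked lists sorted by left and by right endpoint. The gaps containing $y$ are found by following the search path of $y$ and scanning one list at each node until a gap misses $y$. There is one such gap per partial node, so this takes $O(\log n)$ time.

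Now let $t$ increase from $0$ to $n$, and maintain the lists and the interval tree. Each increment adds one list entry and splits one gap, and each node is partial during a single range of values of $t$. Hence $O(n)$ gaps are inserted and deleted in total. Each such update changes $O(1)$ pointers. Its positions in the sorted lists are found in $O(\log n)$ time with auxiliary search trees, which are discarded after preprocessing. All in-degrees are bounded, so persistence stores the versions for all $t$ in $O(n)$ space.

The version for $t$ supplies the remaining roots in $O(\log n)$ time, and their descendants in $O(1)$ time each. Lemma~\ref{lem:forest} and heap selection give the query bound.\qed
\end{proof}

Given $I=[x,y]$, every point belongs to at least one of three classes. We obtain $k$ most probable points of each class from one instance of Lemma~\ref{lem:prefix}, finding $t$ by binary search.

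\begin{description}
\item[Points with $a_p\ge x$.] They form a prefix in decreasing order of $a_p$, and $\Pr[p\in I]=F_p(y)$. Use the lines $(y-a_p)/w_p$.
\item[Points with $b_p\le y$.] They form a prefix in increasing order of $b_p$, and $\Pr[p\in I]=1-F_p(x)$. Use the lines $(b_p-x)/w_p$, with $x$ as the variable.
\item[Points with $a_p<x$ and $b_p>y$.] Here $\Pr[p\in I]=(y-x)/w_p$. The points with $a_p<x$ form a prefix in increasing order of $a_p$. Use the steps of height $1/w_p$ that drop at $b_p$. Members of the prefix outside the class have value $0$ at $y$, so they rank below the whole class.
\end{description}

This gives at most $3k$ candidates. For any point that is not a candidate, its class contains $k$ candidates that are at least as probable. We remove duplicates by marking, compute the true probabilities, and choose the best $k$ by linear-time selection.

\begin{theorem}\label{thm:ub}
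For uniform distributions, top-$k$ queries with bounded intervals take $O(\log n+k)$ time, using $O(n)$ space and $O(n\log n)$ preprocessing time.
\end{theorem}

\section{The Histogram Distribution}\label{sec:h}

A \emph{segment} is a linear function restricted to an interval $[\alpha,\beta)$, its \emph{span}, whose ends may be infinite. It is \emph{alive} at the points of its span. Each cdf consists of at most $c$ segments whose spans partition the line.

\subsection{Queries with Unbounded Intervals}\label{sec:hu}

Let $I=(-\infty,y]$; intervals $[x,+\infty)$ are handled in the same way with $1-F_p$ in place of $F_p$. We need the $k$ highest segments among those alive at $y$.

A \emph{schedule} for a set of segments specifies, for every $y$, a forest on the segments alive at $y$ that is heap-ordered by their values at $y$. It is given as a list of \emph{records}. Each record names a segment, a half-open part of its span, and its parent during that part (none, if it is a root). The records of a segment partition its span. The \emph{size} of a schedule is its number of records, and its \emph{width} is the largest number of roots at any $y$.

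\begin{lemma}\label{lem:sched}
For any $N$ segments, a schedule of size $O(N)$, degree at most $4$, and width $O(\log^2N)$ can be computed in $O(N\log N)$ time.
\end{lemma}
\begin{proof}
First consider a \emph{group} of $s$ segments whose spans are nested. Order them from the largest span to the smallest, and build the envelope tree on their supporting lines. The segments alive at $y$ form a prefix, of length $t(y)$ say. We use the forest $H(t(y),y)$, which has degree at most $4$ and $O(\log s)$ roots by Lemma~\ref{lem:forest}.

This forest depends only on $t$ and the indices $j_v$. As $y$ increases, $t(y)$ first rises and then falls, and each $j_v$ only rises. Break these changes into unit changes, of which there are $O(s)$.
\begin{itemize}
\item A unit change of $j_v$ moves at most one function from the head of one path of $v$ to the head of the other. It also affects $O(1)$ links of Rule~2, all incident to the old or new top of $v$.
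\item A unit change of $t$ splices one function into or out of a path. It also adds or removes at most three links for each node that becomes or ceases to be full, which happens at most twice per node overall.
\end{itemize}
So $O(s)$ records suffice. A sweep computes them in $O(s\log s)$ time, using a search tree on the alive members of each $E_v$.

For arbitrary segments, let $\mu$ be the median left endpoint. Cut each span $[\alpha,\beta)$ with $\alpha\le\mu<\beta$ into $[\alpha,\mu)$ and $[\mu,\beta)$, dropping empty pieces. The left pieces form one group and the right pieces another. Recurse on the segments with $\beta\le\mu$ and on those with $\alpha>\mu$. Each of these two sets has at most $N/2$ members, and at any $y$ at most one of them has a member alive.

In $O(N\log N)$ time we thus obtain groups with at most $2N$ pieces in total, and at any $y$ only $O(\log N)$ groups have a piece alive. Take the union of their schedules.\qed
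\end{proof}

To reduce the width, we apply the same lemma to the roots.

\begin{lemma}\label{lem:narrow}
For any $N$ segments, a schedule of size $O(N)$, degree at most $8$, and width $O(\log N)$ can be computed in $O(N\log N)$ time.
\end{lemma}
\begin{proof}
Take the schedule of Lemma~\ref{lem:sched}, and let $r=O(\log^2N)$ be its width. Regard each record without a parent as a segment whose span is the interval of that record. This gives a set $R$ of $O(N)$ segments, at most $r$ of which are alive at any $y$.

Cut the line into slabs at every $r$-th left endpoint of $R$ in sorted order, and cut the members of $R$ at the slab boundaries. There are at most $|R|/r$ cuts and each splits at most $r$ members, so we get at most $2|R|$ fragments. A slab contains at most $2r$ fragments, since at most $r$ are alive at its left end and fewer than $r$ start in its interior.

Apply Lemma~\ref{lem:sched} to the fragments in each slab, and replace the records in $R$ by the resulting $O(N)$ records. At each $y$, this links the old roots into a heap-ordered forest with $O(\log^2(2r))=O(\log N)$ roots, and gives each old root at most four more children.\qed
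\end{proof}

Apply Lemma~\ref{lem:narrow} to the $O(n)$ segments of the cdfs. Sweep $y$ through the schedule, keeping the roots in a doubly linked list, and likewise the children of each segment. The beginning or end of a record changes $O(1)$ pointers, so persistence stores all the forests in $O(n)$ space. A query finds the version for $y$ by binary search, reads its $O(\log n)$ roots, and runs heap selection.

\begin{theorem}\label{thm:hu}
For histograms, top-$k$ queries with unbounded intervals take $O(\log n+k)$ time, using $O(n)$ space and $O(n\log n)$ preprocessing time.
\end{theorem}

\subsection{Queries with Bounded Intervals}\label{sec:hb}

The endpoints of all spans divide the line into $O(n)$ half-open cells. Build a balanced binary tree on the cells, and identify each node with the union of the cells below it. Every span decomposes into $O(\log n)$ disjoint nodes.

Let $J$ and $J'$ be spans of the same cdf $F_p$, possibly equal. On $J\times J'$ the function $F_p(y)-F_p(x)$ is linear, so it defines a plane. Put this plane into a set $S(u,v)$ for every node $u$ in the decomposition of $J$ and every node $v$ in that of $J'$. These sets have total size $O(n\log^2n)$. Sort the nonempty ones by $(u,v)$ and build a highest-planes structure on each. All this takes $O(n\log^3n)$ time and $O(n\log^2n)$ space.

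Given $I=[x,y]$, let $S_1,\dots,S_f$ be the nonempty sets $S(u,v)$ with $x\in u$ and $y\in v$. We have $f=O(\log^2n)$, and each set is located by binary search. The rectangles $u\times v$ used for any one point $p$ partition $\mathbb{R}^2$. So these sets together contain exactly one plane for $p$, and its height at $(x,y)$ is $\Pr[p\in I]$.

\begin{lemma}\label{lem:merge}
The $k$ highest planes of $S_1\cup\dots\cup S_f$ at $(x,y)$ can be found in $O(f\log n+k)$ time.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log n\rceil$, and regard each set as padded with dummy planes of height $-\infty$. For each $i$ we hold the $t_i$ highest planes of $S_i$, and $\theta_i$ denotes the least of their heights. Initially $t_i=\ell$. While $\sum_it_i<f\ell+2k$, choose $i$ with the largest $\theta_i$, double $t_i$, and query $S_i$ again. Finally, select the $k$ highest planes held.

Since no $\theta_i$ ever increases, the successively chosen values $\theta_i$ are nonincreasing. Let $\theta$ be the last of them. Every plane that is not held has height at most $\theta$. If $t_i$ was ever doubled, then its last doubling shows that at least $t_i/2$ held planes of $S_i$ have height at least $\theta$. The other sets contribute at most $f\ell$ to $\sum_it_i$, so the doubled $t_i$ sum to at least $2k$. Thus at least $k$ held planes have height at least $\theta$, and the answer is correct.

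The final sum $\sum_it_i$ is at most $2(f\ell+2k)$. The queries to $S_i$ cost $O(\ell+2\ell+\dots+t_i)=O(t_i)$ in total. Keeping the $\theta_i$ in a binary heap adds $O(\log f)=O(\ell)$ per query, which is within this bound. The final selection takes $O(\sum_it_i)$ time.\qed
\end{proof}

\begin{theorem}\label{thm:hb}
For histograms, top-$k$ queries with bounded intervals take $O(\log^3n+k)$ time, using $O(n\log^2n)$ space and $O(n\log^3n)$ preprocessing time.
\end{theorem}

\section{Conclusions}\label{sec:con}

Theorems~\ref{thm:uu}--\ref{thm:hb} and Lemma~\ref{lem:types} establish the right half of Table~\ref{tab}, with deterministic worst-case bounds throughout. If $c$ is not constant, the same proofs apply with $cn$ in place of $n$ in Section~\ref{sec:hu} and with $c^2n$ in Section~\ref{sec:hb}, matching the dependence on $c$ in~\cite{LW}.

Three of the four cases now have linear space and $O(\log n+m)$ query time. For histograms with bounded intervals, the iterated search technique of Afshani, Nekrich, and Staals~\cite{ANS} may lower the query time, at the price of a more involved structure. We do not know whether that case admits linear space with polylogarithmic search time.

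\end{document}
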